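# Three Identical Bosons at Finite Cutoff: Exact Spectrum and the Renormalization Relation Away from Unitarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The effective field theory of resonant bosons contains a three-body coupling that runs on a limit cycle. This running has been derived exactly only when the binding momentum and the inverse scattering length are negligible compared with the cutoff. In this Letter, we go beyond both limits for the Skorniakov–Ter-Martirosian (STM) equation with a sharp cutoff. At unitarity, we solve the bound-state problem for every energy, cutoff and coupling. The quantization condition is a ratio of two explicit convergent series, and it includes the deepest trimer. At finite scattering length, we derive the renormalization relation through fourth order in the inverse cutoff, and prove a remainder bound with any exponent below 4.465.

## Introduction

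Bosons with a large scattering length $a_s$ form Efimov trimers [1]. Their low-energy properties follow from the Lagrangian [2,3]

$$
\mathcal L=\bar\psi\Big(i\partial_t+\frac{\nabla^2}{2}\Big)\psi+\frac{\bar dd}{2g}-\frac{\bar\psi^2d+\bar d\psi^2}{2}+h\,\bar d\bar\psi\psi d ,
$$

where $d$ is a dimer field and the boson mass is one. After $g$ is traded for $a_s$, an $s$-wave trimer of energy $E=-\kappa^2$, with $\kappa>\max(0,1/a_s)$, is a nonzero solution of the STM equation [3,4]

$$
\int_0^\Lambda\frac{q^2\,dq}{\sqrt{q^2-4E/3}-2/(\sqrt3a_s)}\left[\frac1{2kq}\ln\frac{k^2+q^2+kq-E}{k^2+q^2-kq-E}+h\right]\phi(q)=\lambda\phi(k),\tag{1}
$$

with $\lambda=\sqrt3\pi/8$. In the zero-range theory, $k\phi(k)\propto\cos[s_0\ln(k/\Lambda_*)]$ at large $k$. Here $s_0\approx1.00624$, and $\Lambda_*$ is the three-body parameter.

Bedaque, Hammer and van Kolck found the approximate running of $H=h\Lambda^2$ [2], and its prefactor was later corrected numerically [5]. Chen and Zhang solved the case $E=1/a_s=0$ by the Wiener–Hopf method [6]. Their result can be written as

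$$
H=\alpha\,\frac{\sin(\theta+\vartheta)}{\sin(\theta-\vartheta)},\qquad \theta=s_0\ln\frac{\Lambda}{\Lambda_*}+\frac\pi2+\varphi_0,\qquad\vartheta=\arctan s_0,\tag{2}
$$

with $\alpha\approx0.87866$ and $\varphi_0\approx0.05281$. It determines the binding energies in the limit $E/\Lambda^2\to0$. Chen *et al.* then extended this Möbius form to general separable regulators, again at unitarity and zero energy, and left finite $a_s$ open [7]. Subleading three-body forces have been estimated by using the asymptotic wavefunction up to $k=\Lambda$ [8,9]. That approximation omits the distortion near the cutoff, which affects the coefficients.

Two questions therefore remain. (1) What is the exact spectrum when $|E|$ is not small compared with $\Lambda^2$? (2) What replaces Eq. (2) at finite $a_s$?

## Summary of the Results

We use the variables

$$
\bar\Lambda=\frac{\Lambda+\sqrt{\Lambda^2-4E/3}}2,\qquad x=e^{-2T}=-\frac{E}{3\bar\Lambda^2}\in(0,1),\qquad\epsilon=\frac{2}{\sqrt3\,a_s\bar\Lambda}.
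$$

The function

$$
W(z)=1-\frac8{\sqrt3}\frac{\sin(\pi z/6)}{z\cos(\pi z/2)}
$$

vanishes at $\pm is_0$ and at the familiar real exponents $\pm s_j$, with $s_1=4$, $s_2\approx4.465$, $s_3\approx6.818,\dots$ [10]. Define

$$
U(z)=\prod_{j\ge1}\frac{z+s_j}{z+2j+1},\qquad W_+(z)=\frac{z^2+s_0^2}{z^2-1}U(z),\qquad c_j=-\frac{U(s_j)}{2s_jU'(-s_j)} .
$$

The constants of Eq. (2) are $\alpha=U(1)/U(-1)$ and $\varphi_0=\arg U(-is_0)$. At zeros of a denominator, the relations below are read with denominators cleared.

**(1). Exact spectrum at unitarity.** Let $a_s=\infty$. For every $\Lambda>0$ and real $h$, an energy $E<0$ is a bound-state energy if and only if

$$
\boxed{\ \frac1h+\frac E3=\frac{\bar\Lambda^2}{\alpha}\,\frac{Z_-}{Z_+}\ }\tag{3}
$$

where $\theta=s_0T+\varphi_0$ and

$$
\begin{aligned}
Z_\pm&=\sum_{S}C_S\prod_{j\in S}\Big(\frac{s_j-1}{s_j+1}\Big)^{\pm1}\sin\Big(\theta\pm\vartheta+2\sum_{j\in S}\arctan\frac{s_0}{s_j}\Big),\\
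C_S&=\prod_{j\in S}c_jx^{s_j}\prod_{\substack{i,j\in S\\ i<j}}\Big(\frac{s_i-s_j}{s_i+s_j}\Big)^2 .
\end{aligned}\tag{4}
$$

The sums run over the finite subsets $S\subset\{1,2,\dots\}$, including the empty set. They converge absolutely for all $0<x<1$ and never vanish together. Every level is nondegenerate.

Since $Z_\pm=\sin(\theta\pm\vartheta)+O(x^4)$, all corrections through order $(E/\Lambda^2)^3$ follow from two changes in Eq. (2): replace $\Lambda$ by $\bar\Lambda$, and $1/h$ by $1/h+E/3$. In particular, let $E_n^{(0)}$ be the geometric spectrum of Ref. [6] at fixed $H$. Then

$$
\frac{E_n}{E_n^{(0)}}=1+\frac{2|E_n^{(0)}|}{3\Lambda^2}\,\frac{(1+s_0^2)(H+\alpha)^2+2\alpha H^2}{s_0^2(H+\alpha)^2+(H-\alpha)^2}+O\Big(\frac{E_n^2}{\Lambda^4}\Big).\tag{5}
$$

The coefficient is positive for every $H$, so no point on the limit cycle is free of the $\Lambda^{-2}$ error.

**(2). Renormalization relation at finite scattering length.** Fix $E$ and $a_s$. Let $\Lambda_*$ be the three-body parameter for which the zero-range theory has a trimer at $E$, and set

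$$
\theta=s_0\ln(\bar\Lambda/\Lambda_*)+\pi/2+\varphi_0 .
$$

At unitarity this agrees modulo $\pi$ with the phase in Eq. (4). For each $\Lambda$, exactly one $h\in\mathbb R\cup\{\infty\}$ gives a trimer at $E$. For every $\nu<s_2$, as $\Lambda\to\infty$,

$$
\boxed{\ \frac1h+\frac E3=\frac{\bar\Lambda^2}{\alpha}\,\frac{\operatorname{Im}[e^{i(\theta-\vartheta)}P_-]+O((\kappa/\Lambda)^{\nu})}{\operatorname{Im}[e^{i(\theta+\vartheta)}P_+]+O((\kappa/\Lambda)^{\nu})}\ }\tag{6}
$$

Here $P_\pm=1+p_\pm\epsilon+\cdots$ are polynomials whose remaining monomials are $\epsilon^2,\epsilon^3,\epsilon x,\epsilon^4$ and $\epsilon^2x$. Their coefficients are complex constants, independent of $E$, $a_s$ and $\Lambda_*$, and are given by Eqs. (S13)–(S15). The first ones are

$$
p_\pm=(\pm1-is_0)\left[\frac{U(1-is_0)}{U(-is_0)W(1-is_0)(1\pm1-is_0)}+\sum_{j\ge1}\frac{1}{U'(-s_j)W_+(s_j-1)(s_j-is_0)(s_j-1\mp1)}\right].\tag{7}
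$$

Numerically, $p_+\approx0.07-0.36i$ and $p_-\approx-0.07-0.95i$.

The Möbius form of the limit cycle thus survives through fourth order, with coefficients polynomial in $\epsilon$ and $x$. For example, a calculation with $H=0$ has

$$
s_0\ln(\Lambda_*/\Lambda)=\pi/2+\vartheta+\varphi_0+\epsilon\operatorname{Im}p_++O(\Lambda^{-2})\pmod\pi,
$$

where $\epsilon\operatorname{Im}p_+\approx-0.42/(a_s\Lambda)$.

## Consistency Checks

Decimal values in this Letter are either quoted or evaluated by hand from the formulas. The proofs do not rely on these evaluations.

As $x\to0$, Eq. (3) reduces to Eq. (2). The opposite limit $x\to1$ tests the whole series. There the integral over the exchange kernel becomes negligible and $h\kappa^2\to\infty$, so Eq. (3) requires $Z_-/Z_+\to-\alpha$. Keeping the first eight zeros in Eq. (4) gives $Z_-/Z_+\approx-0.694/0.789$, in agreement with $-\alpha\approx-0.879$.

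For $H=0$, keeping only the empty set gives

$$
\kappa_n=\frac{\sqrt3\,\Lambda}{2\sinh[(n\pi-\vartheta-\varphi_0)/s_0]},\qquad n=1,2,\dots
$$

Thus $\kappa_1\approx0.1779\Lambda$, whereas the geometric spectrum gives $0.1761\Lambda$. The expansion parameter of the omitted terms is already $x^4\approx10^{-8}$.

## Sketch of the Proof

The rapidity $k=(2\kappa/\sqrt3)\sinh\tau$ [6,11] turns Eq. (1) into a convolution equation for an odd function on $[-T,T]$. A finite $a_s$ adds a potential proportional to $1/\cosh\tau$. We subtract one exponential from the kernel, in the spirit of the subtracted STM equation [12]. The key observation is that the resulting operator has a strictly positive real part in a weighted space, at every energy below threshold. This gives uniqueness and controls the errors.

**Unitarity.** We write the wavefunction as $\sin s_0\tau$ plus a boundary layer at each end of the interval. The two layers are coupled by a Cauchy matrix whose minors are explicit. This reduction parallels the Geronimo–Case–Borodin–Okounkov identity [13] and the pole expansions used for Bethe-ansatz equations [14]. The minors are those of multisoliton theory [15], and the product over the zeros of $W$ appears in Ref. [11].

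**Finite scattering length.** We replace $\sin s_0\tau$ by the zero-range wavefunction and expand the boundary layer. The zero $s_1=4$ could produce a nonpolynomial term at fourth order. We show that it drops out of both the wavefunction and the layer, which extends the expansion up to $s_2$. Complete proofs are given in the Supplementary Material.

## Discussions

Equation (3) gives the full $s$-wave trimer spectrum of the sharp-cutoff theory at unitarity, and Eq. (6) gives its running away from unitarity. These formulas can be used to remove cutoff artifacts from few-body calculations. They complement work on the zero-range spectrum itself [3,11,16], which enters Eq. (6) only through $\Lambda_*$.

Both results concern the regulator in Eq. (1). The remainder in Eq. (6) is proved at fixed $a_s\kappa$. We do not claim that it is uniform up to the breakup thresholds, or that its exponent is optimal. Mass-imbalanced systems and effective-range corrections are natural next cases.

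## References

[1] V. Efimov, Phys. Lett. B **33**, 563 (1970).
[2] P. F. Bedaque, H.-W. Hammer, and U. van Kolck, Phys. Rev. Lett. **82**, 463 (1999).
[3] E. Braaten and H.-W. Hammer, Phys. Rep. **428**, 259 (2006).
[4] G. V. Skorniakov and K. A. Ter-Martirosian, Sov. Phys. JETP **4**, 648 (1957).
[5] E. Braaten, D. Kang, and L. Platter, Phys. Rev. Lett. **106**, 153005 (2011).
[6] L. Chen and P. Zhang, Phys. Rev. A **112**, 033319 (2025), arXiv:2506.12531.
[7] L. Chen, F. Wu, X. Lin, S. König, U. van Kolck, and P. Zhang, arXiv:2509.04746.
[8] P. F. Bedaque, G. Rupak, H. W. Grießhammer, and H.-W. Hammer, Nucl. Phys. A **714**, 589 (2003).
[9] C. Ji, D. R. Phillips, and L. Platter, arXiv:1106.3837; C. Ji and D. R. Phillips, arXiv:1212.1845.
[10] H. W. Grießhammer, Nucl. Phys. A **760**, 110 (2005).
[11] A. O. Gogolin, C. Mora, and R. Egger, Phys. Rev. Lett. **100**, 140404 (2008).
[12] H.-W. Hammer and T. Mehen, Nucl. Phys. A **690**, 535 (2001).
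[13] J. S. Geronimo and K. M. Case, J. Math. Phys. **20**, 299 (1979); A. Borodin and A. Okounkov, Integr. Equ. Oper. Theory **37**, 386 (2000); E. Basor and Y. Chen, arXiv:math/0202062.
[14] Z. Bajnok, J. Balog, and I. Vona, arXiv:2212.09416.
[15] I. Kay and H. E. Moses, J. Appl. Phys. **27**, 1503 (1956).
[16] Z. Wang, arXiv:2612.35019.
[17] G. S. Danilov, Sov. Phys. JETP **13**, 349 (1961).

---

# Supplementary Material

## I. THE STM EQUATION ON AN INTERVAL

### A. Reformulation

Set $k=(2\kappa/\sqrt3)\sinh\tau$, so that $k=\Lambda$ at $\tau=T$. Write

$$
t=T-\tau,\qquad \rho=e^{-T},\qquad b=\frac1{a_s\kappa}<1,\qquad V=\frac b{\cosh\tau}=\frac{\epsilon e^t}{1+xe^{2t}} .
$$

Functions are regarded as depending on $\tau$ or on $t$, as convenient. We write $J$ for the reflection $\tau\to-\tau$, and $\hat f(z)=\int e^{zt}f\,dt$.

With $q=(2\kappa/\sqrt3)\sinh\sigma$, half the logarithm in Eq. (1) equals $G(\tau-\sigma)-G(\tau+\sigma)$ [6], where

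$$
G(u)=\frac12\ln\frac{\cosh u+1/2}{\cosh u-1/2}=e^{-|u|}+O(e^{-3|u|}).
$$

Define $L_0f=f-\lambda^{-1}G*f$ and $L=L_0-V$. For $|\operatorname{Re}z|<1$, the operator $L_0$ multiplies $\hat f$ by $W(z)$ [6].

Extend $\chi=k\phi/(1-V)$ as an odd function that vanishes for $|\tau|>T$. We call such a function in $L^2$ *admissible* if there are numbers $N,D$ with

$$
L\chi=\frac{2\rho D}\lambda\sinh\tau\quad(|\tau|<T),\qquad \int e^{-t}\chi\,dt=N+xD.\tag{S1}
$$

The three-body force in Eq. (1) contributes $\frac{4\kappa^2h}{3\lambda}\sinh\tau\int_0^T\chi\sinh\sigma\,d\sigma$ to $L\chi$. Hence Eq. (1) says that $\chi$ is admissible and

$$
D=h\big(\bar\Lambda^2N-ED/3\big),\qquad\text{that is,}\qquad \frac1h+\frac E3=\bar\Lambda^2\frac ND.\tag{S2}
$$

### B. Positivity and Uniqueness

Let $\tilde L$ be $L$ with $G(u)$ replaced by $G(u)-e^u$. Thus

$$
\tilde Lf=Lf+\lambda^{-1}e^{-t}\hat f(1)\tag{S3}
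$$

whenever $\hat f(1)$ converges absolutely. The transform of the new kernel converges for $1<\operatorname{Re}z<3$. It continues the old transform, because the contributions of $e^u$ from $u<0$ and $u>0$ are $1/(1-z)$ and $1/(z-1)$. On $\mathcal H=L^2(\mathbb R,e^{-4\tau}d\tau)$, the operator $\tilde L+V$ is therefore multiplication by $W$ on the line $\operatorname{Re}z=2$. On this line,

$$
\operatorname{Re}W(2+i\omega)=1+\frac8{\sqrt3}\,\frac{\sqrt3\cosh(\pi\omega/6)+\frac\omega2\sinh(\pi\omega/6)}{(4+\omega^2)\cosh(\pi\omega/2)}>1 .
$$

Since $V\le\max(b,0)<1$, we obtain

$$
\operatorname{Re}\langle f,\tilde Lf\rangle_{\mathcal H}\ge\big(1-\max(b,0)\big)\|f\|_{\mathcal H}^2.\tag{S4}
$$

In particular, $f=0$ if $\tilde Lf$ vanishes wherever $f\ne0$.

**Lemma 1.** *The admissible functions form a one-dimensional space, and $(N,D)\ne(0,0)$ for each nonzero one.*

*Proof.* On odd functions in $L^2(-T,T)$, the operator $L$ is an invertible multiplication operator plus a compact one. The Fredholm alternative gives a nonzero admissible function, either with $D=1$ or with $D=0$.

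If $N=D=0$, oddness gives $\hat\chi(1)=0$. Then $\tilde L\chi=0$ on $(-T,T)$, and $\chi=0$ by Eq. (S4).

For two admissible functions, the symmetry of $L$ gives $D'(N+xD)=D(N'+xD')$. The pairs $(N,D)$ and $(N',D')$ are thus proportional, and so are the functions. ∎

Together with Eq. (S2), this proves that $h$ is unique and that the levels are nondegenerate. It remains to compute the ratio $N:D$.

## II. THE HALF-LINE PROBLEM

### A. Structure of Analyticity

Consider the squares $\max(|\operatorname{Re}z|,|\operatorname{Im}z|)=2n$ with $n\ge3$. On them $|\sin(\pi z/6)|\le|\cos(\pi z/2)|$, so $|W-1|\le4/(\sqrt3n)<1$. Inside, $W$ has $2n$ simple poles, at the odd integers. It therefore has $2n$ zeros there.

Let $w(z)=z\cos(\pi z/2)W(z)$. We have $w(4)=0$, $w'(4)>0$ and $w(5)<0$, and $w(2j)$ has sign $(-1)^j$ for $j\ge3$. This gives $s_1=4$, a zero $s_2\in(4,5)$, and a zero $s_j\in(2j,2j+2)$ for each $j\ge3$. These zeros, their negatives and $\pm is_0$ exhaust the count, so all are simple.

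The bound $|\cos(\pi s_j/2)|\le8/(\sqrt3s_j)$ gives $s_j=2j+1+O(1/j)$. Hence the product $U$ converges. It tends to one at infinity along the squares and in every right half-plane. Liouville's theorem now gives

$$
W(z)=W_+(z)\,U(-z).\tag{S5}
$$

The function $1/W_+$ is bounded and analytic for $\operatorname{Re}z\ge\mu>0$, and $1/U(-z)$ is bounded and analytic for $\operatorname{Re}z\le\mu<4$.

At a zero,

$$
W'(s_j)=\frac1{s_j}-\frac\pi6\cot\frac{\pi s_j}6-\frac\pi2\tan\frac{\pi s_j}2,
$$

whose modulus diverges as $j\to\infty$. So the numbers $1/U'(-s_j)=-W_+(s_j)/W'(s_j)$ are bounded, and so are the $c_j$.

The factor $F_+(\omega)$ of Ref. [6] is $U(-i\omega)/(1-i\omega)$. The residue of Eq. (S5) at $z=1$ gives $\lambda(1+s_0^2)U(1)U(-1)=2$. These two facts identify the constants of Ref. [6] as $\alpha=U(1)/U(-1)$ and $\varphi_0=\arg U(-is_0)$.

### B. Boundary Layers

For $\operatorname{Re}p<1$, define $\beta_p\in\mathcal H$ by $\hat\beta_p(z)=1/[U(-z)(z-p)]$ on $\operatorname{Re}z=2$. Closing the inversion contour along the squares gives

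$$
\beta_p=\frac{e^{-pt}}{U(-p)}\quad(t<0),\qquad\beta_p=\sum_{j\ge1}\frac{e^{-s_jt}}{U'(-s_j)(s_j-p)}\quad(t>0).\tag{S6}
$$

The product $W\hat\beta_p=W_+/(z-p)$ is analytic and $O(1/z)$ to the right of the line. Its inverse transform therefore vanishes for $t>0$, and Eq. (S3) gives

$$
L_0\beta_p=-\lambda^{-1}\hat\beta_p(1)\,e^{-t}\qquad(t>0).\tag{S7}
$$

We also need sources. Let $X_\mu=L^2((0,\infty),e^{2\mu t}dt)$, with functions extended by zero. For $g\in X_\mu$ and $0<\mu<4$, define

$$
I[g](z)=\int_{\operatorname{Re}w=\mu}\frac{dw}{2\pi i}\frac{\hat g(w)}{W_+(w)(w-z)},\qquad\widehat{Rg}(z)=\frac{I[g](z)}{U(-z)}\quad(\operatorname{Re}z<\mu).
$$

The integral is the projection of $\hat g/W_+$ onto $t>0$. Hence $R$ is bounded on $X_\mu$ and does not depend on $\mu$. The value $I[g](1)$ is defined by the same integral for any $\mu$, since $1/W_+(1)=0$. We have

$$
L_0Rg=g-\frac{I[g](1)}{\lambda U(-1)}\,e^{-t}\qquad(t>0).\tag{S8}
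$$

For $1<\mu<3$, this follows from Eqs. (S3) and (S5). It extends to $0<\mu\le1$ by density.

For $g=e^{-pt}$ one finds $I[g](z)=1/[W_+(p)(p-z)]$. Since $W_+(z)$ has a pole at $z=1$ and $U(-z)$ has one at $z=3$,

$$
Re^{-t}=0,\qquad Re^{-3t}\in X_\mu\quad\text{for all }\mu<4.\tag{S9}
$$

## III. THE SOLUTION AT UNITARITY

### A. Coupling the Two Ends

Let $V=0$, $\theta=s_0T+\varphi_0$ and $\psi=\sin(s_0\tau)/|U(is_0)|$, so that $L\psi=0$. For a summable sequence $y_j$, put

$$
\beta=\operatorname{Im}[e^{i\theta}\beta_{is_0}]+\sum_jy_j\beta_{-s_j},\qquad\chi=\psi-\beta+J\beta .
$$

Then $\hat\beta=Y(z)/U(-z)$, where for real $z$

$$
Y(z)=\operatorname{Im}\frac{e^{i\theta}}{z-is_0}+\sum_j\frac{y_j}{z+s_j}.
$$

For $t<0$, Eq. (S6) gives

$$
\beta-\psi=\sum_j\frac{y_j\,e^{s_jt}}{U(s_j)},\qquad J\beta=\sum_j\frac{Y(s_j)x^{s_j}e^{s_jt}}{U'(-s_j)} .
$$

The odd function $\chi$ therefore vanishes for $|\tau|>T$ provided that

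$$
y_j=-2s_jc_jx^{s_j}\,Y(s_j)\qquad(j\ge1).\tag{S10}
$$

Suppose this holds. By Eq. (S7), $\chi$ is admissible with $D=\hat\beta(1)$. Moreover $\int e^{-t}J\beta\,dt=xD$, so $N=\int e^{-t}(\psi-\beta)\,dt$. Continuing the transform of the oscillating part across $\operatorname{Re}z=0$ shows that this integral is $-\hat\beta(-1)$. Thus

$$
D=\frac{Y(1)}{U(-1)},\qquad N=-\frac{Y(-1)}{U(1)}.\tag{S11}
$$

### B. Solvability for Every Cutoff

The linear system (S10) has the matrix $\delta_{jk}+2s_jc_jx^{s_j}/(s_j+s_k)$. The second term defines a nuclear operator on $\ell^1$. The system is therefore uniquely solvable, with nonzero Fredholm determinant $\Delta$, if its homogeneous version has only the zero solution.

Let $y$ solve the homogeneous system, and form $\beta=\sum_jy_j\beta_{-s_j}\in L^2(\mathbb R)$. As above, $J\beta-\beta$ is supported in $[-T,T]$.

Let $\mathsf U$ be the multiplier $U(z)U(-z)$ on the imaginary axis. It is strictly positive and commutes with $J$. The transform of $\mathsf U\beta$ is $U(z)\sum_jy_j/(z+s_j)$, which is analytic and $O(1/z)$ in the right half-plane. Hence $\mathsf U\beta=0$ for $\tau<T$.

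It follows that $\mathsf U(J\beta-\beta)=0$ on $(-T,T)$, and positivity gives $J\beta=\beta$. The function $\mathsf U\beta$ is then even and vanishes for $\tau<T$, so it vanishes everywhere. Thus $\beta=0$ and $y=0$.

Next we show that the solution of Eq. (S10) has $(N,D)\ne(0,0)$. Otherwise $\chi=0$ by Lemma 1, so $L\beta$ is even. Because $D=0$, it vanishes for $\tau<T$, and hence everywhere. Equations (S3) and (S4) give $\beta=0$. Then $\psi=0$, a contradiction.

### C. Evaluation

Replace the first term of $Y$ by $1/(z-p)$. By Cramer's rule, $\Delta Y(z)$ is then the bordered determinant

$$
\det\begin{pmatrix}\dfrac1{z-p}&\dfrac{2s_kc_kx^{s_k}}{z+s_k}\\[3mm]\dfrac1{s_j-p}&\delta_{jk}+\dfrac{2s_kc_kx^{s_k}}{s_j+s_k}\end{pmatrix}.
$$

We expand it in minors and use Cauchy's formula

$$
\det\frac1{u_i+v_j}=\frac{\prod_{i<j}(u_i-u_j)(v_i-v_j)}{\prod_{i,j}(u_i+v_j)},
$$

with $u=(z,s_j)_{j\in S}$ and $v=(-p,s_j)_{j\in S}$. The determinant equals

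$$
\frac1{z-p}\sum_SC_S\prod_{j\in S}\frac{s_j-z}{s_j+z}\,\frac{s_j+p}{s_j-p}.
$$

For $p=is_0$ and $z=\pm1$, the sum is dominated by $\prod_j(1+\frac53|c_j|x^{s_j})<\infty$. Multiplying by $e^{i\theta}$ and taking the imaginary part gives

$$
\Delta\,Y(\pm1)=\pm\frac{Z_\pm}{\sqrt{1+s_0^2}} .
$$

Equations (S2) and (S11), together with Lemma 1, now prove result (1).

### D. Shallow Levels

Since $\Lambda=\bar\Lambda(1-x)$, Eq. (3) reads

$$
\frac{(1-x)^2}H-x=\frac{Z_-}{\alpha Z_+},\qquad E=-\frac{3\Lambda^2x}{(1-x)^2}.
$$

The ratio $r=\sin(\theta-\vartheta)/\sin(\theta+\vartheta)$ obeys $2s_0\,dr/d\theta=(r-1)^2+s_0^2(r+1)^2$. Expanding around $r=\alpha/H$ gives the shift

$$
\delta T=-\frac{2\alpha H(H+2)\,x}{(H-\alpha)^2+s_0^2(H+\alpha)^2}+O(x^2).
$$

At $H=0$, the same formula follows directly from $Z_+=0$. Inserting it into $\delta\ln|E|=2x-2\,\delta T+O(x^2)$ proves Eq. (5).

## IV. FINITE SCATTERING LENGTH

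Throughout this section, $b<1$ and $4<\nu<s_2$ are fixed, and $T\to\infty$.

### A. The Zero-Range Wavefunction

Expansions of the following type go back to Danilov [17]; see also Refs. [8,9]. We need the absence of the exponent 4, together with a sum rule.

For a function with exponential asymptotics, let $\check f(z)$ be the sum of the meromorphic continuations of $\int_0^\infty e^{z\tau}f\,d\tau$ and $\int_{-\infty}^0e^{z\tau}f\,d\tau$.

**Lemma 2.** *The equation $L\psi=0$ has a nonzero, real, bounded, odd solution on $\mathbb R$. Every such solution satisfies $\check\psi(1)=0$ and*

$$
\psi=\operatorname{Im}\sum_{n=0}^4a_ne^{(is_0-n)\tau}+O(e^{-\nu\tau})\qquad(\tau\to+\infty),\tag{S12}
$$

*where $a_0\neq0$, $a_n=0$ for $n<0$, and $W(n-is_0)a_n=2b(a_{n-1}-a_{n-3})$.*

*Proof.* Let $\varrho$ be the principal-value inverse transform of $1/W-1$. This function of $z$ decays exponentially in vertical strips, so shifting the contour gives

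$$
\varrho(\tau)=C_0\sin s_0|\tau|+C_1e^{-4|\tau|}+O(e^{-s_2|\tau|}).
$$

Put $u=V\psi$. For bounded odd $\psi$, the equation $L\psi=0$ is equivalent to

$$
\psi-u-\varrho*u=A\sin s_0\tau
$$

for some constant $A$. The map $\psi\mapsto\varrho*(V\psi)$ is compact on bounded functions, since $\varrho$ is bounded and uniformly continuous and $V$ is integrable. The Fredholm alternative gives a nonzero solution with $A=1$ or $A=0$.

Now iterate this equation, using $V=2b(e^{-\tau}-e^{-3\tau}+\cdots)$. Each step gains one power of $e^{-\tau}$, and a term $e^{-p\tau}$ in $u$ yields $e^{-p\tau}/W(p)$ in $\psi$. This produces Eq. (S12) and the recurrence, with one possible extra term $C_1\check u(4)e^{-4\tau}$. It also shows that $\check u$ has no real poles in $|z|<5$.

The function $L_0(\psi1_{\tau>0})=u-L_0(\psi1_{\tau<0})$ decays exponentially at both ends. Comparing the transforms of its two expressions gives $W\check\psi=\check u$. The poles of $W$ then force $\check\psi(1)=\check\psi(3)=0$.

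The identity $u\cosh\tau=b\psi$ gives

$$
\check u(z+1)+\check u(z-1)=2b\,\check\psi(z).
$$

Since $\check u(0)=0$ by oddness, setting $z=1$ and $z=3$ gives $\check u(2)=\check u(4)=0$. The extra term is therefore absent.

Finally, if $a_0=0$, then $\psi=O(e^{-\nu|\tau|})$ and $\int e^{-\tau}\psi\,d\tau=0$. Equations (S3) and (S4) give $\psi=0$. ∎

We normalize $a_0=e^{i\delta}/|U(is_0)|$ and put $\theta=s_0T+\delta+\varphi_0$. The definition of $\Lambda_*$ gives $\delta+s_0\ln(\sqrt3\Lambda_*/\kappa)=\pi/2$ modulo $\pi$. So $\theta$ is the phase used in result (2).

For $t<0$, Eq. (S12) becomes $\psi=\operatorname{Im}[e^{i\theta}\sum_{n\le4}d_ne^{(n-is_0)t}]+O(\rho^\nu e^{\nu t})$, with

$$
d_0=\frac1{U(-is_0)},\qquad W(n-is_0)\,d_n=\epsilon d_{n-1}-\epsilon x\,d_{n-3}.\tag{S13}
$$

### B. An Approximate Solution

For $0\le n\le4$ define

$$
\beta^{(n)}=d_nU(n-is_0)\beta_{is_0-n}+Rg_n,\qquad g_n=\big(\epsilon e^t\beta^{(n-1)}-\epsilon xe^{3t}\beta^{(n-3)}\big)1_{t>0},\tag{S14}
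$$

where terms with negative index vanish. Set

$$
Y_n(z)=\frac{d_nU(n-is_0)}{z+n-is_0}+I[g_n](z),\qquad P_\pm=(\pm1-is_0)\sum_{n=0}^4Y_n(\pm1).\tag{S15}
$$

Each quantity with index $n$ is a homogeneous polynomial of degree $n$, when $\epsilon$ and $x$ have degrees one and two. For $n\ge1$ it is divisible by $\epsilon$. Inserting Eq. (S6) into $g_1$ gives Eq. (7).

We first check that the recursion is well defined. On $t>0$, write $\beta^{(0)}=A_1e^{-4t}+\gamma$, where $\gamma\in X_\nu$ by Eq. (S6). The exponential contributes $e^{-3t}$ to $g_1$ and $e^{-t}$ to $g_3$, and Eq. (S9) applies to both. Everything else loses one unit of decay per order. By induction,

$$
\|\beta^{(n)}\|_{X_{\nu-n}}=O(\rho^n)\qquad(1\le n\le4).\tag{S16}
$$

All of these weights lie in $(0,4)$, as $R$ requires.

Let $B=\operatorname{Im}[e^{i\theta}\sum_n\beta^{(n)}]$ for $t>0$, and $B=\psi$ for $t<0$. Define

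$$
D_a=\frac{\operatorname{Im}[e^{i\theta}\sum_nY_n(1)]}{U(-1)},\qquad N_a=-\frac{\operatorname{Im}[e^{i\theta}\sum_nY_n(-1)]}{U(1)} .
$$

With $V_1=\epsilon e^t$ and $V_3=-\epsilon xe^{3t}$, Eqs. (S7) and (S8) give, for $t>0$,

$$
LB=-\lambda^{-1}D_ae^{-t}-\operatorname{Im}[e^{i\theta}\mathcal E]+O(\rho^\nu e^{-t}),
$$

where

$$
\mathcal E=(V-V_1-V_3)(\beta^{(0)}+\beta^{(1)})+(V-V_1)(\beta^{(2)}+\beta^{(3)})+V\beta^{(4)} .
$$

The three prefactors are bounded by $C(\rho e^t)^p$ for $p\in[3,5]$, $p\in[1,3]$ and $p\in[0,1]$, respectively. Take $p=\nu-n$ in the term containing $\beta^{(n)}$. By Eq. (S16), $\mathcal E=O(\rho^\nu)$ in $L^2$, except for the contribution of $A_1e^{-4t}$. That contribution is exactly

$$
(V-V_1-V_3)A_1e^{-4t}=A_1x^2V .
$$

It is even in $\tau$, so it cancels in $LB-JLB$.

Now put $\chi_a=(\psi-B+JB)1_{|\tau|<T}$. The truncation discards only the values of $B$ at $t>2T$. By Eqs. (S6) and (S16), their $L^2$ norm is $O(\rho^{2\nu-4})=O(\rho^\nu)$. Hence

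$$
\Big\|L\chi_a-\frac{2\rho D_a}{\lambda}\sinh\tau\Big\|_{L^2(-T,T)}=O(\rho^\nu).\tag{S17}
$$

We also need the moment of $\chi_a$. The oddness of $\psi$ gives

$$
\int e^{-t}\chi_a\,dt=\int_0^\infty e^{-t}(\psi-B)\,dt+x\int_{-\infty}^{2T}e^tB\,dt+O(\rho^\nu).
$$

The sum rule $\check\psi(1)=0$ expresses the integral of $\psi$ through its expansion at $t<0$:

$$
\int_0^\infty e^{-t}\psi\,dt=-\operatorname{Im}\Big[e^{i\theta}\sum_n\frac{d_n}{n-1-is_0}\Big]+O(\rho^\nu).
$$

On the other hand,

$$
\int_0^\infty e^{-t}\beta^{(n)}dt=\frac{Y_n(-1)}{U(1)}-\frac{d_n}{n-1-is_0}.
$$

The first integral in the moment is therefore $N_a+O(\rho^\nu)$.

In the second integral, the orders $n\le2$ satisfy $\int e^t\beta^{(n)}dt=Y_n(1)/U(-1)$, and their tails beyond $2T$ contribute $O(\rho^{2\nu-n})$ after multiplication by $x$. For $n=3,4$, both $xY_n(1)$ and $x\int_{-\infty}^{2T}e^t\beta^{(n)}dt$ are $O(\rho^\nu)$ by Eq. (S16). We conclude that

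$$
\int e^{-t}\chi_a\,dt=N_a+xD_a+O(\rho^\nu).\tag{S18}
$$

### C. Comparison with the Exact Solution

**Lemma 3.** *For $0<\eta<1$ and large $T$, every admissible function satisfies*

$$
|\chi(\tau)|\le C\,(|N|+|D|)\,e^{\eta(T-|\tau|)},
$$

*with $C$ independent of $T$.*

*Proof.* Suppose not. Then there are $T_m\to\infty$ and admissible $\chi_m$ with $N_m,D_m\to0$, such that $e^{-\eta(T_m-|\tau|)}|\chi_m|$ has maximum one, attained at some $\tau_m\ge0$.

The functions $\zeta_m(u)=e^{-\eta(T_m-\tau_m)}\chi_m(\tau_m+u)$ satisfy $|\zeta_m(u)|\le e^{-\eta u}$ and $|\zeta_m(0)|=1$. Equation (S1) makes them locally equicontinuous on their supports, and its source tends to zero uniformly. A subsequence converges to a nonzero solution $\zeta$ of a homogeneous equation. The limit passes through the convolution because $G=O(e^{-|u|})$. After passing to a further subsequence, one of three cases holds.

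1. *$\tau_m$ is bounded.* A translate of $\zeta$ is an odd, exponentially decaying solution of $L\zeta=0$ on $\mathbb R$. This contradicts $a_0\ne0$ in Lemma 2.

2. *Both $\tau_m$ and $T_m-\tau_m$ diverge.* Then $L_0\zeta=0$ on $\mathbb R$, and $e^{\eta u}\zeta$ is bounded. Since $W$ has no zero on $\operatorname{Re}z=\eta$, Wiener's lemma inverts $L_0$ on such functions. Thus $\zeta=0$.

3. *$T_m-\tau_m$ is bounded.* In the variable $t$, the limit is supported on $t\ge0$, is $O(e^{\eta t})$, and solves $L_0\zeta=0$ for $t>0$. The second condition in Eq. (S1) gives $\int e^{-t}\zeta\,dt=0$. Applying Eqs. (S3) and (S4) with $b=0$, and with $t$ in the role of $\tau$, gives $\zeta=0$.

Each case is a contradiction. ∎

Normalize the exact admissible function by $|N|+|D|=1$. Lemma 3 gives $\|\chi\|_{L^2}=O(\rho^{-\eta})$. Inserting Eqs. (S1), (S17) and (S18) into $\langle\chi,L\chi_a\rangle=\langle L\chi,\chi_a\rangle$ yields

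$$
ND_a-DN_a=O(\rho^{\nu-\eta}).
$$

The vector $(N_a,D_a)$ is bounded away from zero, because $\sin(\theta-\vartheta)$ and $\sin(\theta+\vartheta)$ never vanish together. Hence $(N,D)$ is proportional to $(N_a,D_a)+O(\rho^{\nu-\eta})$. By Eq. (S15),

$$
\frac{N_a}{D_a}=\frac1\alpha\,\frac{\operatorname{Im}[e^{i(\theta-\vartheta)}P_-]}{\operatorname{Im}[e^{i(\theta+\vartheta)}P_+]} .
$$

Since $\nu<s_2$ and $\eta>0$ are arbitrary, Eq. (S2) gives Eq. (6). The uniqueness of $h$ in Lemma 1 also shows that $\delta$ modulo $\pi$ is the same for every solution in Lemma 2, so $\Lambda_*$ is well defined up to the Efimov factor $e^{\pi/s_0}$. This proves result (2). ∎
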